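\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\large\bf The Cauchy problem and wave breaking for the Manakov--Santini system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the two-component dispersionless system of Manakov and Santini for smooth compactly supported data $(u_0,v_0)$ of arbitrary size. We prove i) that the Cauchy problem has a unique local solution; ii) that the scattering data of the Lax vector field obey the expected evolution law and give an explicit upper bound for the breaking time; iii) that no solution outside the Pavlov reduction $u=0$ exists for all positive and negative times, and that generic data break in both time directions; iv) that the lifespan of the data $(\epsilon u_0,\epsilon v_0)$, $u_0\not\equiv0$, is exactly of order $\epsilon^{-2}$. The proofs use only the real characteristics of the Lax pair and energy estimates. No analytic eigenfunction is needed.
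\end{abstract}

\section{Introduction}

A PDE expressing the commutation of two one-parameter families of vector fields is integrable but, having no dispersion, need not preserve the smoothness of its data. Manakov and Santini \cite{MS2,MS4,MS} developed for such equations an Inverse Spectral Transform (IST) based on a nonlinear Riemann--Hilbert problem. Their main example is the system
\begin{equation}\label{MS}
\begin{array}{l}
u_{xt}+u_{yy}+(uu_x)_x+v_xu_{xy}-v_yu_{xx}=0,\\
v_{xt}+v_{yy}+uv_{xx}+v_xv_{xy}-v_yv_{xx}=0,
\end{array}
\end{equation}
which describes locally every three-dimensional Lorentzian Einstein--Weyl structure \cite{DFK}. It contains the dispersionless Kadomtsev--Petviashvili (dKP) equation ($v=0$), the Pavlov equation ($u=0$) and Dunajski's interpolating equation ($v_x$ proportional to $u$) \cite{Dun}. In \cite{MS} the IST is used to solve the Cauchy problem for (\ref{MS}) and to predict that generic localized data break. For small dKP waves the predicted breaking time is of order $\epsilon^{-2}$ \cite{MS4,MS8}.

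These results are formal, since they assume analytic eigenfunctions with boundary values on the real spectral axis. The rigorous results known to us concern reductions. For the Pavlov equation the IST gives global solutions for small data \cite{GSW} and local solutions for large data \cite{Wu}. For dKP, analytic eigenfunctions were constructed far from the real axis \cite{GS}, local solvability is known (see \cite{Roz} and \cite[Prop.~1.4]{QR}), and blow-up of some $x$-periodic solutions was proved in \cite{Roz} by Alinhac's method. We know of no earlier theorem on the lifespan of localized solutions of the coupled system.

Two difficulties appear when both fields are present. The plane $t=0$ is characteristic, and the natural energy on it does not control the coefficient $v_y$. Moreover, the Lax pair is no longer Hamiltonian, so that the scattering map does not preserve area.

In \S2 we state the results. In \S3 we solve the Cauchy problem. There we use Rendall's reduction of characteristic problems \cite{Ren}, Klainerman's vector fields \cite{Kla}, and a weight in the spirit of Kato's smoothing effect \cite{Kato} and Alinhac's ghost weight \cite{Ali}. In \S4 we study the scattering data. The rigidity argument used there adapts the method of Hopf \cite{Hopf}, applied to Newton equations in \cite{BP}, and the Pestov identity for general families of curves \cite{AD}.

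\section{The system and the main results}

System (\ref{MS}) is equivalent to $[\hat L_1,\hat L_2]=0$, where \cite{MS2}
\begin{equation}\label{Lax}
\begin{array}{l}
\hat L_1=\partial_y+(\lambda+v_x)\partial_x-u_x\partial_\lambda,\\
\hat L_2=\partial_t+(\lambda^2+\lambda v_x+u-v_y)\partial_x+(u_y-\lambda u_x)\partial_\lambda .
\end{array}
\end{equation}
Throughout, $u_0,v_0$ are real $C^\infty$ functions supported in the square $B=[-R,R]^2$, and $\nabla=(\partial_x,\partial_y)$.

The linear part $\Box=\partial_x\partial_t+\partial_y^2$ has the convex forward light cone
\[
\mathcal C=\{t\ge0,\ x\le0,\ y^2\le-4xt\}.
\]
Let $J=(B\times\{0\})+\mathcal C$ be the region reached from $B$, and let $J_t$ be its section at time $t$. The sets $J_t$ increase with $t$ and are invariant under translations towards $x=-\infty$. The sets $J\cap\{x\ge\ell,\ t\le T\}$ are compact.

By a \emph{solution} on $[0,T)$ we mean a real pair $(u,v)\in C^\infty(\RR^2\times[0,T))$ which satisfies (\ref{MS}), equals $(u_0,v_0)$ at $t=0$, is supported in $J$, and for which
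\begin{equation}\label{norm}
\|u(t)\|_{H^7}+\|\nabla v(t)\|_{H^6}
\end{equation}
is bounded on compact subintervals. The support condition selects $\partial_x^{-1}=-\int_x^\infty$ for $t>0$; compare \cite{GS2}.

The system is invariant under $(x,t)\to(-x,-t)$, and we define solutions for $t\le0$ through this symmetry. In general $u_t$ and $v_t$ jump at $t=0$. We denote by $T_+$ and $T_-$ the lengths of the maximal forward and backward intervals of existence.

\begin{theorem}\label{T1}
For all $u_0,v_0$ one has $T_\pm>0$, and the solution is unique. All Sobolev norms of $u$ and $\nabla v$ are locally bounded in $t$. If $T_\pm<\infty$, then (\ref{norm}) tends to infinity as $t\to\pm T_\pm$. Moreover, put
\[
\mathcal N=\Big\|\sum_Z\big(|Zu_0|+|\nabla Zu_0|+|\nabla Zv_0|\big)\Big\|_{L^2},
\]
where $Z$ runs over the products of at most six factors $\partial_x,\partial_y,y\partial_x$. There is an absolute constant $C_0$ such that $T_\pm\ge(C_0\mathcal N)^{-2}$ whenever $C_0\mathcal N\le1$.
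\end{theorem}

The trajectories of $\hat L_1$ at $t=0$ solve
\begin{equation}\label{ODE}
\frac{dx}{dy}=\lambda+\partial_xv_0,\qquad \frac{d\lambda}{dy}=-\partial_xu_0 .
\end{equation}
They exist for all $y$, and satisfy $x=\xi_\pm+\lambda_\pm y$, $\lambda=\lambda_\pm$ for $\pm y\ge R$. We call $\Delta=\lambda_+-\lambda_-$ the \emph{deflection} of the trajectory. Up to sign, it is the second component of the scattering vector $\vec\sigma$ of \cite{MS}.

\begin{theorem}\label{T2}
If a trajectory of (\ref{ODE}) has $\Delta>0$, then
\begin{equation}\label{bound}
T_+\le\frac{2R}{|\Delta|}+\frac{4R\,(2+|\lambda_-|+|\lambda_+|)}{\Delta^2}.
\end{equation}
If it has $\Delta<0$, the same bound holds for $T_-$.
\end{theorem}

\begin{theorem}\label{T3}
Let $u_0\not\equiv0$, and let $v_0$ be arbitrary. Then $\min(T_+,T_-)<\infty$. In addition:

a) Both $T_+$ and $T_-$ are finite if the function
\[
\Theta(y)=\int_\RR(\partial_yu_0+\partial_xu_0\,\partial_xv_0)\,dx
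\]
is not identically zero. This holds for an open dense set of data.

b) Both are finite if $\partial_xv_0=\kappa u_0$ for some $\kappa\in\RR$.

c) There are constants $C_1,C_2>0$, depending on $(u_0,v_0)$, such that for all small $\epsilon>0$ the lifespans of the data $(\epsilon u_0,\epsilon v_0)$ satisfy
\[
C_1\epsilon^{-2}\le T_\pm\le C_2\epsilon^{-2}.
\]
\end{theorem}

Case b) covers the interpolating equation and, for $\kappa=0$, dKP. The exclusion of $u_0\equiv0$ agrees with the global Pavlov solutions of \cite{GSW}.

\section{The Cauchy problem}

In this section we prove Theorem \ref{T1}. It is enough to consider $t\ge0$.

\medskip\noindent\textbf{Vector fields and norms.}
Let $\Gamma=2t\partial_y-y\partial_x$. We work with either of the families $\{\partial_x,\partial_y\}$ and $\{\partial_x,\partial_y,\Gamma\}$; the local theory is the same for both. These fields commute with $\Box$ and $\partial_x$. They obey the Leibniz rule on the bracket $f_xg_y-f_yg_x$, and $[\partial_y,\Gamma]=-\partial_x$.

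We write $Z^\alpha$ for a word of length $|\alpha|$ in the chosen family. Sums over $\beta+\gamma=\alpha$ run over the splittings of the word in the Leibniz rule. Put
\begin{gather*}
e_\sigma=\sum_{|\alpha|\le\sigma}\big(|Z^\alpha u|+|\nabla Z^\alpha u|+|\nabla Z^\alpha v|\big),\qquad N_\sigma(t)=\|e_\sigma\|_{L^2},\\
\dot N_\sigma(t)=\sum_{|\alpha|\le\sigma-1}\|\partial_t\partial_xZ^\alpha(u,v)\|_{L^2},
\end{gather*}
with empty sums equal to zero. For the first family, $N_6$ is equivalent to (\ref{norm}). Sobolev's inequality gives $\sup_{x,y}e_\sigma\le CN_{\sigma+2}$.

We shall also use an elementary maximal estimate. Let $I=[t_1,t_2]$ with $|I|\le1$. Then
\[
\sup_{y\in\RR,\,t\in I}|f|\le C\Big(\|f(x,\cdot,t_1)\|_{H^1}+\int_I\|f_t(x,\cdot,t)\|_{H^1}\,dt\Big).
\]
Taking the $L^2$ norm in $x$, we get, for $w=u,v$,
\begin{equation}\label{max}
\Big\|\sup_{y\in\RR,\,t\in I}|Z^\gamma w_x|\Big\|_{L^2(dx)}\le C\sup_I(N_\sigma+\dot N_\sigma),\qquad|\gamma|\le\sigma-2 .
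\end{equation}

\medskip\noindent\textbf{The linear problem.}
Let $(\bar u,\bar v)$ be smooth on $\RR^2\times I$, $t_1\ge0$, and supported in $J$. Bars will denote quantities built from this pair. Put
\[
a=\bar v_x,\qquad c=\bar u-\bar v_y,\qquad D=\partial_t+c\,\partial_x+a\,\partial_y,\qquad P=D\partial_x+\partial_y^2,
\]
and note that $c_x+a_y=\bar u_x$. The linear system
\begin{equation}\label{lin}
Pu+\bar u_xu_x=0,\qquad Pv=0
\end{equation}
becomes (\ref{MS}) when $(\bar u,\bar v)=(u,v)$.

\begin{lemma}\label{L1}
Let $a$ and $c$ be bounded. For smooth data at $t=t_1$ supported in $J_{t_1}$, system (\ref{lin}) has a smooth solution on $\RR^2\times I$ supported in $J$.
\end{lemma}

\begin{proof}
Write either equation as $\mathcal Pw=0$. At $t=t_1$ it expresses $\partial_x\partial_t^{n+1}w$ through $t$-derivatives of lower order. Integrating from $x=+\infty$, we obtain a formal Taylor series in $t-t_1$ with coefficients supported in $J_{t_1}$. By Borel's lemma it is the Taylor series of a smooth function $w^0$ supported in $J_{t_1}\times\RR$.

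Extend the coefficients smoothly to $\RR^3$, keeping $a$ and $c$ bounded. The source equal to $-\mathcal Pw^0$ for $t\ge t_1$ and to $0$ for $t<t_1$ is smooth. The principal symbol $k_x(k_t+ak_y+ck_x)+k_y^2$ is Lorentzian with bounded coefficients. For every small $\nu>0$ the planes $t-\nu x={\rm const}$ are uniformly spacelike, hence are Cauchy surfaces, and the source vanishes below one of them. For such a source, a wave equation on a globally hyperbolic manifold has a smooth solution $w^1$ supported in the causal future of the support of the source \cite[Ch.~3]{BGP}.

Letting $\nu\to0$, we see that $t$ does not decrease along future causal curves. While $t\in I$, such a curve cannot leave $J$, because outside $J$ the light cone is $\mathcal C$, and $J+\mathcal C\subset J$. So $w^1$ vanishes for $t\le t_1$, and also outside $J$ for $t\in I$. We take $w=w^0+w^1$.
\end{proof}

Put $a_\beta=\partial_xZ^\beta\bar v$ and $c_\beta=Z^\beta\bar u-\partial_yZ^\beta\bar v$. Applying $Z^\alpha$ to (\ref{lin}) gives, for $w=u,v$,
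\begin{equation}\label{comm}
PZ^\alpha w=F:=-\sum_{\beta+\gamma=\alpha,\ |\beta|\ge1}\big(a_\beta\,\partial_x\partial_yZ^\gamma w+c_\beta\,\partial_x^2Z^\gamma w\big)-F_w ,
\end{equation}
where $F_v=0$ and $F_u=\sum_{\beta+\gamma=\alpha}Z^\beta\bar u_x\,Z^\gamma u_x$. Since $\partial_xc_\beta+\partial_ya_\beta=Z^\beta\bar u_x$, the equation for $u$ also has the divergence form
\begin{equation}\label{div}
\begin{gathered}
\Box Z^\alpha u+\partial_x\mathcal B+\partial_y\mathcal A=0,\\
\mathcal A=\sum_{\beta+\gamma=\alpha}a_\beta Z^\gamma u_x,\qquad
\mathcal B=\sum_{\beta+\gamma=\alpha}c_\beta Z^\gamma u_x .
\end{gathered}
\end{equation}
Solve (\ref{comm}) for $\partial_t\partial_xZ^\alpha w$, and estimate in $L^\infty$ the barred factor if $|\beta|\le4$ and the other factor if $|\beta|\ge5$. This gives
\begin{equation}\label{dot}
\dot N_\sigma\le C_\sigma\big(1+\bar N_{\max(6,\sigma-1)}\big)N_\sigma .
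\end{equation}

\medskip\noindent\textbf{The energy estimate.}
Let $\mathcal E_\sigma$ be the sum of the squares of
\[
Z^\alpha u,\qquad \partial_xZ^\alpha w,\qquad(\partial_y+a\partial_x)Z^\alpha w\qquad(|\alpha|\le\sigma,\ w=u,v),
\]
and let $E_\sigma=\iint\mathcal E_\sigma\,dx\,dy$. Then $\mathcal E_\sigma$ is comparable with $e_\sigma^2$, with constants depending only on $\sigma$ and on a bound for $|a|$. Define
\[
h(x)=\sup_{y\in\RR,\,t\in I}\Big(\sum_{|\beta|\le4}|Z^\beta(\bar u_x,\bar v_x)|^2+\sum_{|\gamma|\le\sigma-3}|Z^\gamma(u_x,v_x)|^2\Big).
\]
Only $x$-derivatives enter $h$, which is why (\ref{max}) will make it integrable.

\begin{lemma}\label{L2}
Let $(u,v)$ be a smooth solution of (\ref{lin}) on $\RR^2\times I$, supported in $J$. Let $b,A,\delta$ be positive numbers with
\[
b\ge\sup_{\RR^2\times I}\big(\bar e_4+e_{\sigma-3}+|a_t|\big),\qquad A\ge\|h\|_{L^1}+b^2,\qquad\delta\le1 .
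\]
Then, with $K=C(b+A/\delta)$ and $C$ depending only on $\sigma$ and on a bound for $|a|$,
\begin{equation}\label{energy}
E_\sigma(t)\le(1+\delta)\,e^{K(t-t_1)}\Big(E_\sigma(t_1)+K\int_{t_1}^t\bar N_\sigma(s)^2\,ds\Big),\qquad t\in I.
\end{equation}
If $(\bar u,\bar v)=(u,v)$, the integral can be omitted.
\end{lemma}

\begin{proof}
We show that each function $\varphi$ whose square occurs in $\mathcal E_\sigma$ has a smooth partner $\psi$, supported in $J$, such that
\begin{equation}\label{pair}
D\varphi+\psi_y=f,\qquad\psi_x-\varphi_y=g,
\end{equation}
\begin{equation}\label{fg}
|f|\le C(b+b^2)\,e,\qquad|g|\le C\sqrt h\;e,\qquad e:=e_\sigma+\bar e_\sigma .
\end{equation}

\emph{Step 1: the commutator.} We write $F=G_x+H$ in (\ref{comm}), with
\[
G=-\sum_{\beta+\gamma=\alpha,\ 1\le|\beta|\le3}c_\beta\,Z^\gamma w_x .
\]
If $|\beta|\le3$, then $a_\beta$, $\partial_xc_\beta$ and $Z^\beta\bar u_x$ are bounded by $C\sqrt h$, while $c_\beta$ and $\partial_yc_\beta$ are bounded by $Cb$. The factors that multiply them in $F$, $H$, $G_y$, $\mathcal A$ and $\mathcal B$ are bounded by $e_\sigma$.

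If $|\beta|\ge4$, then $|\gamma|\le\sigma-4$. Hence $Z^\gamma w_x$ and $\nabla Z^\gamma w_x$ are bounded by $C\sqrt h$, while $a_\beta$, $c_\beta$ and $Z^\beta\bar u_x$ are bounded by $\bar e_\sigma$. Since $h\le Cb^2$, we obtain
\[
|F|+|G_y|+|\mathcal B|\le Cb\,e,\qquad|H|+|\mathcal A|\le C\sqrt h\;e .
\]

\emph{Step 2: three pairs.} Let $W=Z^\alpha w$ and $U=Z^\alpha u$.

i) For $\varphi=W_x$ take $\psi=W_y$. Then $f=F$ and $g=0$.

ii) For $\varphi=W_y+aW_x$ take $\psi=G-W_t-cW_x$. Direct differentiation gives
\[
f=aF+(Da-c_y)W_x+G_y,\qquad g=-H-\bar u_xW_x .
\]

iii) For $\varphi=U$ take $\psi=-\int_x^\infty(U_y+\mathcal A)\,dx'$. Integrating (\ref{div}) from $x=+\infty$ gives $U_t+\mathcal B+\psi_y=0$. Therefore
\[
f=cU_x+aU_y-\mathcal B,\qquad g=\mathcal A .
\]
In all three cases (\ref{fg}) follows from Step 1.

\emph{Step 3: integration.} Equations (\ref{pair}) imply
\[
D(\varphi^2)+2(\varphi\psi)_y-(\psi^2)_x=2(\varphi f-\psi g).
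\]
Multiply by the weight
\[
m(x)=1+\frac{\delta}{A}\int_{-\infty}^xh(x')\,dx',\qquad 1\le m\le1+\delta ,
\]
and integrate over the half plane $\Omega_t=\{x\ge\ell+b(t-t_1)\}$, which meets $J_t$ in a compact set. We get
\begin{multline*}
\frac d{dt}\int_{\Omega_t}m\varphi^2+\int_{\Omega_t}m'\psi^2+\int_{\partial\Omega_t}m\big((b-c)\varphi^2+\psi^2\big)dy\\
=\int_{\Omega_t}\big[(m'c+m\bar u_x)\varphi^2+2m(\varphi f-\psi g)\big].
\end{multline*}
The boundary term is nonnegative, and $|m'c|+m|\bar u_x|\le Cb$. Since $m'=\delta h/A$,
\[
2m|\psi g|\le m'\psi^2+C(A/\delta)\,e^2 .
\]
Summing over all pairs and using $b^2\le A/\delta$, we find
\[
\frac d{dt}\int_{\Omega_t}m\,\mathcal E_\sigma\le K\int_{\Omega_t}\big(m\,\mathcal E_\sigma+\bar e_\sigma^2\big).
\]
Gronwall's lemma and the limit $\ell\to-\infty$ give (\ref{energy}). If the two pairs coincide, the last term is absorbed before applying Gronwall's lemma.
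\end{proof}

\medskip\noindent\textbf{Local existence.}
Take smooth data at a time $t_1\ge0$, supported in $J_{t_1}$, with all $N_\sigma(t_1)$ finite and $N_6(t_1)\le N$. Start from the pair $(0,0)$, and obtain each iterate from the previous one by Lemma \ref{L1}.

We claim that there are $M$ and $\tau\le1$, depending only on $N$, such that all iterates satisfy, on $I=[t_1,t_1+\tau]$,
\[
N_6\le M,\qquad\dot N_6\le M':=C_6(1+M)M ,
\]
where $C_6$ is the constant in (\ref{dot}). Suppose that $(\bar u,\bar v)$ satisfies these bounds. Then $|a_t|\le CM'$, so $|a|\le CN+1$ if $\tau$ is small.

Apply Lemma \ref{L2} with $\delta=1$ for $\sigma=0,1,\dots,6$ in turn. At step $\sigma$, Sobolev's inequality, (\ref{max}) and (\ref{dot}) bound $b$ and $A$ in terms of $M$ and of $\sup_IN_{\sigma-1}$, which was estimated at the previous step. So $K$ is bounded in terms of $M$ and $N$, and the last step gives
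\[
N_6(t)^2\le C(N)\,e^{K\tau}\big(N^2+K\tau M^2\big).
\]
Choose $M^2=2C(N)(N^2+1)$, and then $\tau$ so small that also $e^{K\tau}\le2$ and $K\tau M^2\le1$. With (\ref{dot}), this proves the claim.

Next let $\sigma\ge7$, and suppose that $N_{\sigma-1}$ is bounded on $I$ for all iterates by one constant. Then $K$ is bounded uniformly, and (\ref{energy}) reads
\[
N_\sigma(t)^2\le C'\Big(1+\int_{t_1}^t\bar N_\sigma^2\,ds\Big).
\]
By induction on the iterates, $N_\sigma(t)^2\le C'e^{C'(t-t_1)}$. Thus every $N_\sigma$ is uniformly bounded on the same interval $I$.

To prove convergence, let $(u',v')$ solve (\ref{lin}) with the same data and with coefficients from another pair $(\bar u',\bar v')$. Put $U=u-u'$, $V=v-v'$, $\bar U=\bar u-\bar u'$ and $\bar V=\bar v-\bar v'$. Then
\begin{gather*}
PV=-\bar V_xv'_{xy}-(\bar U-\bar V_y)v'_{xx},\\
PU=-\bar u_xU_x-\bar U_xu'_x-\bar V_xu'_{xy}-(\bar U-\bar V_y)u'_{xx},\\
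\Box U+\partial_x\big(cU_x+(\bar U-\bar V_y)u'_x\big)+\partial_y\big(aU_x+\bar V_xu'_x\big)=0 .
\end{gather*}
Add to $h$ the suprema of $|u'_x|^2$, $|\nabla u'_x|^2$ and $|\nabla v'_x|^2$, which are integrable by (\ref{max}), and enlarge $b$ accordingly. Steps 2 and 3 above then apply to $(U,V)$ with $\sigma=0$ and $G=0$. They give
\begin{equation}\label{diff}
N_0[U,V](t)^2\le C\int_{t_1}^tN_0[\bar U,\bar V](s)^2\,ds .
\end{equation}

So the iterates of $u$ and $\nabla v$ form Cauchy sequences in $L^2$, uniformly on $I$. By interpolation they converge uniformly with all their $(x,y)$-derivatives. The formulas $v=-\int_x^Rv_x\,dx'$ and $w_t=-\int_x^Rw_{xt}\,dx'$, together with (\ref{lin}), show that the limit solves (\ref{MS}) and is smooth in $t$ up to $t_1$. It inherits the support and the bounds of the iterates.

Applied to two solutions of (\ref{MS}), inequality (\ref{diff}) gives uniqueness. Since $\tau$ depends only on $N$, a solution can be continued unless $N_6(t)\to\infty$. With the family $\{\partial_x,\partial_y\}$, this proves all of Theorem \ref{T1} except the last assertion.

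\medskip\noindent\textbf{Small data.}
We now use the family containing $\Gamma$, so that $N_6(0)=\mathcal N$. By uniqueness, the local theory for this family produces the same solution.

In the variables $X=x+y^2/(4t)$, $Y=y/(2t)$ one has $\partial_X=\partial_x$, $\partial_Y=\Gamma$ and $dx\,dy=2t\,dX\,dY$. Sobolev's inequality in these variables yields
\begin{equation}\label{KS}
\sup_{x,y}e_4\le C(1+t)^{-1/2}N_6(t).
\end{equation}

Assume that $N_6\le\eta\le1$ on $[0,T_1)$, where $T_1\le\eta^{-2}$. We shall prove that
\begin{equation}\label{boot}
N_6(t)\le C_*\mathcal N\quad\text{on }[0,T_1),
\end{equation}
with an absolute constant $C_*\ge1$. We apply Lemma \ref{L2} with $\sigma=6$ and $(\bar u,\bar v)=(u,v)$.

For $t\le1$, by (\ref{max}) and (\ref{dot}), we may take $b=C\eta$, $A=C\eta^2$ and $\delta=\eta$. This gives $E_6(t)\le e^{C\eta}E_6(0)$.

Next let $I=[T,t]$, with $1\le T\le t\le2T$ and $t<T_1$. By (\ref{KS}) and the equation for $v$, we may take $b=C\eta T^{-1/2}$. To bound $h$, let $W=Z^\beta u$ or $Z^\beta v$ with $|\beta|\le5$, and put $n(x,s)=\int W_x^2\,dy$. At time $s$ we have $2sW_{yy}=\Gamma W_y+yW_{xy}$, and therefore
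\[
\partial_sn=2\int W_x\,\Box W\,dy-\frac1s\int\Big(W_x\,\Gamma W_y-\frac12W_x^2\Big)dy .
\]
Here $\|\Gamma W_y\|_{L^2}\le C\eta$, while $\|\Box W\|_{L^2}\le C\eta^2s^{-1/2}$ by (\ref{comm}) and (\ref{KS}). Hence
\[
\int\sup_{s\in I}n(x,s)\,dx\le C\eta^2\big(1+\eta\sqrt T\big)\le C\eta^2 .
\]
Sobolev's inequality in $y$ gives $\|h\|_{L^1}\le C\eta^2$. With $A=C\eta^2$ and $\delta=\eta\sqrt T$ we have $K\le C\eta T^{-1/2}$, so
\[
E_6(t)\le e^{C\eta\sqrt T}E_6(T).
\]
We multiply these estimates over $T=2^j<T_1$. Since $\sum_j\eta\,2^{j/2}\le C$, we obtain (\ref{boot}).

Finally, the local theory and Lemma \ref{L2} with $\delta=1$ give absolute constants $\tau>0$ and $C_{**}\ge1$ with the following property. If $N_6(t_1)\le1$, then the solution exists on $[t_1,t_1+\tau]$ and satisfies $N_6\le C_{**}N_6(t_1)$ there.

Put $C_0=C_*C_{**}$ and $\eta=C_0\mathcal N\le1$. The bound $N_6\le\eta$ holds on $[0,\tau]$. If it holds on $[0,T_1)$ with $T_1<\eta^{-2}$, then (\ref{boot}) and a restart just before $T_1$ extend it beyond $T_1$. Hence $T_+\ge\eta^{-2}$, and Theorem \ref{T1} is proved. \qed

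\section{Scattering data and wave breaking}

\textbf{Evolution of the scattering data.}
Fix a trajectory of (\ref{ODE}) with asymptotic data $(\xi_\pm,\lambda_\pm)$, and put
\[
d_\pm=\max\big(0,\;R+R|\lambda_\pm|-\xi_\pm\big).
\]

\begin{proposition}\label{P1}
For every $t\in[0,T_+)$, the vector field $\hat L_1$ at time $t$ has a trajectory, defined for all $y$, on which
\begin{equation}\label{leaf}
(x,\lambda)=\big(\xi_\pm+\lambda_\pm y+\lambda_\pm^2t,\ \lambda_\pm\big)\quad\text{for}\quad\pm(y+2\lambda_\pm t)>R+2\sqrt{d_\pm t}.
\end{equation}
\end{proposition}

Thus the scattering map at time $t$ is the initial one conjugated by the shear $(\xi,\lambda)\to(\xi+\lambda^2t,\lambda)$. This is the evolution law found formally in \cite{MS2,MS}. What matters for us is that (\ref{leaf}) also says \emph{where} the asymptotic form is attained.

\begin{proof}
Let $t>0$, and let the point $x=\xi+\lambda y+\lambda^2t$ belong to $J_t$. Then $x\le x_0-(y-y_0)^2/(4t)$ for some $(x_0,y_0)\in B$, that is,
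\[
\frac{(y-y_0+2\lambda t)^2}{4t}\le x_0-\xi-\lambda y_0\le R+R|\lambda|-\xi .
\]
So the two pieces of planes in (\ref{leaf}) lie outside $J$; this is also clear for $t=0$. There $u=v=0$, and both $\hat L_1$ and $\hat L_2$ are tangent to these pieces.

Fix $T<T_+$. Choose $y_*$ so large that, for all $t\in[0,T]$, the half lines $\pm y\ge y_*$ lie in the respective ranges in (\ref{leaf}). Write $\hat L_1=\partial_y+V_1$ and $\hat L_2=\partial_t+V_2$, where $V_1,V_2$ are vector fields in $z=(x,\lambda)$.

Let $z(y,t)$ solve $z_y=V_1(z,y,t)$ and agree with the minus case of (\ref{leaf}) for $y\le-y_*$. It exists for all $y$ because $u_x$ and $v_x$ are bounded. Since $[\hat L_1,\hat L_2]=0$, the vector $\omega=z_t-V_2(z,y,t)$ satisfies $\omega_y=(\partial_zV_1)\,\omega$. It vanishes for $y\le-y_*$, and hence everywhere.

At $y=y_*$, therefore, $z$ and the plus case of (\ref{leaf}) solve the same ODE $z_t=V_2$ with the same value at $t=0$. They agree for all $t\in[0,T]$. Uniqueness for the ODE in $y$ extends both equalities to the full ranges in (\ref{leaf}).
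\end{proof}

\medskip\noindent\textbf{The breaking time.}
We prove Theorem \ref{T2}. Let $\Delta>0$. The two ranges in (\ref{leaf}) move with velocities $-2\lambda_\pm$ and approach each other, like the characteristics of the Riemann--Hopf equation. They cannot overlap, because $\lambda$ equals $\lambda_-$ on one and $\lambda_+$ on the other. Hence, for every $t<T_+$,
\[
\Delta\,t\le R+\sqrt t\,\big(\sqrt{d_-}+\sqrt{d_+}\big)\le R+\frac{\Delta\,t}2+\frac{d_-+d_+}{\Delta}.
\]
A deflected trajectory meets $B$. Its first point in $B$ lies on the incoming line, and its last point on the outgoing line. So $\xi_\pm\ge-R-R|\lambda_\pm|$ and $d_\pm\le2R(1+|\lambda_\pm|)$, which gives (\ref{bound}).

The reflection $(x,t,\lambda)\to(-x,-t,-\lambda)$ maps trajectories to trajectories and changes the sign of $\Delta$. This gives the bound for $T_-$. \qed

We remark that the argument excludes every smooth solution supported in $J$ with bounded $u_x$ and $v_x$. No Sobolev norm was used.

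\medskip\noindent\textbf{Large values of $\lambda$.}
From now on $t=0$, and we write $u,v$ for $u_0,v_0$. For large $|\lambda|$ we use $x$ as parameter along the trajectories and put $\mu=1/\lambda$. Then (\ref{ODE}) becomes
\begin{equation}\label{mu}
\frac{dy}{dx}=\frac{\mu}{1+\mu v_x},\qquad\frac{d\mu}{dx}=\frac{\mu^3u_x}{1+\mu v_x},\qquad\frac{d\lambda}{dx}=-\frac{\mu u_x}{1+\mu v_x}.
\end{equation}
The first two equations form a system that is smooth near $\mu=0$ and leaves $\mu=0$ invariant. Hence, on the trajectory through $(x,y,\lambda)$ with $(x,y)\in B$,
\begin{equation}\label{large}
\lambda\big|_{x=-R}=\lambda+\lambda^{-1}s(x,y,\lambda^{-1}),
\end{equation}
where $s$ is smooth near $B\times\{0\}$.

\medskip\noindent\textbf{Potentials without deflection.}
The next statement has no smallness assumption on $u$ or $v$.

\begin{proposition}\label{P2}
The deflection vanishes on all trajectories if and only if $u\equiv0$.
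\end{proposition}

\begin{proof}
If $u\equiv0$, then $\lambda$ is constant on trajectories. Conversely, assume that $\Delta\equiv0$.

Let $\xi(x,y,\lambda)$ and $k(x,y,\lambda)$ be the values of $\xi_-$ and $\lambda_-$ on the trajectory through $(x,y,\lambda)$. These are the real Jost eigenfunctions of $\hat L_1$. For each $y$, the map $(x,\lambda)\to(\xi,k)$ is an orientation preserving diffeomorphism.

If $(x,y)\notin B$, then by convexity one half of the trajectory is a straight half line missing $B$. As $\lambda_+=\lambda_-$, we get $k=\lambda$ outside $B\times\RR$. Also, $k$ equals the left side of (\ref{large}) for both signs of $\lambda$. Therefore, uniformly on $B$,
\begin{equation}\label{kas}
k-\lambda=O(\lambda^{-1}),\qquad k_x=O(\lambda^{-1}),\qquad k_\lambda-1=O(\lambda^{-2}).
\end{equation}

We first show that $k_\lambda>0$. Along a trajectory, the nonzero vector $(p,q)=\partial(x,\lambda)/\partial\xi_-$ satisfies
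\begin{equation}\label{jac}
p'=q+v_{xx}p,\qquad q'=-u_{xx}p .
\end{equation}
It equals $(1,0)$ for $y\le-R$, and $q=\partial\lambda_+/\partial\xi_-=0$ for $y\ge R$. Its total angle of rotation is thus a multiple of $\pi$. This angle depends continuously on $(\xi_-,\lambda_-)\in\RR^2$ and is zero for trajectories missing $B$, so it is always zero.

By (\ref{jac}), the angle has derivative $-1$ whenever $p=0$. Starting from $0$, it can therefore never reach $\pi/2$, and it could not return to $0$ after reaching $-\pi/2$. So $p>0$ everywhere. Inverting the Jacobian matrix of $(x,\lambda)\to(\xi,k)$ shows that $(p,q)$ is a positive multiple of $(k_\lambda,-k_x)$. Hence $k_\lambda>0$.

The function $r=q/p=-k_x/k_\lambda$ is thus smooth, and it vanishes outside $B\times\RR$. From (\ref{jac}), and from the $\lambda$-derivative of $\hat L_1k=0$, we get
\begin{equation}\label{ric}
\hat L_1r=-r^2-v_{xx}r-u_{xx},\qquad\hat L_1k_\lambda=r\,k_\lambda .
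\end{equation}
For $\rho=r(k_\lambda-1)$ these equations give
\[
\partial_y\rho+\partial_x\big((\lambda+v_x)\rho\big)-\partial_\lambda(u_x\rho)=r^2-u_{xx}\,\partial_\lambda(k-\lambda).
\]
Integrating over $B\times[-l,l]$, we find
\[
\int_{B\times[-l,l]}r^2\,dx\,dy\,d\lambda=\int_B\Big[u_{xx}(k-\lambda)-u_x\rho\Big]_{\lambda=-l}^{\lambda=l}dx\,dy .
\]
By (\ref{kas}), the right side tends to zero as $l\to\infty$. So $r\equiv0$. Then (\ref{ric}) gives $u_{xx}\equiv0$, and $u\equiv0$ because it has compact support.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{T3}.}
If $u\not\equiv0$, some trajectory is deflected by Proposition \ref{P2}, and Theorem \ref{T2} gives $\min(T_+,T_-)<\infty$. For a) and b) it is enough to show that $\Delta$ takes both signs.

a) Solve (\ref{mu}) with the values $(y_0,\mu_0)$ at $x=-R$. Then $\mu=\mu_0+O(\mu_0^3)$ and $y=y_0+\mu_0(x+R)+O(\mu_0^2)$. Since $\int u_x\,dx=0$, an integration by parts gives
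\begin{align*}
\lambda\big|_{x=R}-\lambda\big|_{x=-R}&=-\mu_0^2\int\big((x+R)u_{xy}-u_xv_x\big)(x,y_0)\,dx+O(\mu_0^3)\\
&=\mu_0^2\,\Theta(y_0)+O(\mu_0^3).
\end{align*}
The left side equals $\Delta$ if $\mu_0>0$ and $-\Delta$ if $\mu_0<0$. So both signs occur when $\Theta(y_0)\ne0$.

The condition $\Theta\not\equiv0$ is open in the $C^1$ topology on data supported in $B$. For fixed $v$, the map $u\to\Theta$ is linear. It is not zero, as one sees from $u=\chi_1(x)\chi_2(ny)$ with $\int\chi_1\ne0$, $\chi_2'(0)\ne0$ and $n$ large. So the condition is also dense.

b) If $v_x=\kappa u$, the field $e^{\kappa\lambda}\hat L_1$ is divergence free. Let $\theta$ be smooth and nondecreasing, with $\theta'$ compactly supported, and put $\chi=\theta(\lambda)-\theta(k)$, where $k=\lambda_-$ as above. For $|y|\le R$, the support of $\chi$ in $(x,\lambda)$ lies in a fixed compact set, and $\hat L_1\chi=-u_x\theta'(\lambda)$. Hence
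\[
\frac d{dy}\iint\chi\,e^{\kappa\lambda}\,dx\,d\lambda=-\iint u_x\,\theta'(\lambda)\,e^{\kappa\lambda}\,dx\,d\lambda=0 .
\]
At $y=-R$ we have $\chi=0$, and at $y=R$ we have $\chi=\theta(\lambda_+)-\theta(\lambda_-)$. If $\Delta$ did not change sign, this difference would vanish on all trajectories for every such $\theta$. That would force $\Delta\equiv0$, contrary to Proposition \ref{P2}.

c) The lower bound follows from Theorem \ref{T1}. For the upper bound, fix $(\xi_-,\lambda_-)=(\xi,\lambda)$. For the data $(\epsilon u,\epsilon v)$, equation (\ref{ODE}) gives
\[
\Delta=-\epsilon\,\partial_\xi\mathcal R(\xi,\lambda)+O(\epsilon^2),\qquad\mathcal R(\xi,\lambda)=\int u(\xi+\lambda y,y)\,dy .
\]
The Fourier transform of $\mathcal R$ in $\xi$ is $\hat u(\omega,-\lambda\omega)$, so $\mathcal R(\cdot,\lambda)\not\equiv0$ for some $\lambda$. This function has compact support, and its derivative therefore takes both signs. At any point where $\mp\partial_\xi\mathcal R>0$, Theorem \ref{T2} yields
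\[
\limsup_{\epsilon\to0}\epsilon^2T_\pm\le\frac{8R\,(1+|\lambda|)}{\big(\partial_\xi\mathcal R(\xi,\lambda)\big)^2}.
\]
This completes the proof. \qed

\medskip
Summarizing, the Cauchy problem for (\ref{MS}) is locally solvable for all smooth compactly supported data, and only the Pavlov reduction can be global in both time directions. One deflected trajectory of the ODE (\ref{ODE}) is enough to bound the breaking time.

Some questions are not settled here. We have not shown that \emph{both} $T_+$ and $T_-$ are finite for every $u_0\not\equiv0$; an exception would need $\Theta\equiv0$ and a deflection of constant sign. We have not determined the limit of $\epsilon^2T_\pm$ or the shape of the wave at breaking, for which \cite{MS4,MS8} give formal predictions in the dKP case. Nor do we justify the nonlinear Riemann--Hilbert problem itself.

\end{document}
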